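\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\F{\mathbb F}
\def\Q{\mathbb Q}
\def\u{\mathfrak u}
\def\e{\varepsilon}
\def\G{\mathcal G}
\def\I{\mathcal I}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Characters of Finite and Infinite Unipotent Linear Groups:\\
the Method of Clusters Is Exact in the Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

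The cluster characters of Andr\'e and Yan are a tractable substitute for the
irreducible characters of the unitriangular group $U(n,\F_q)$. We show that the
substitute is asymptotically exact, in every characteristic. A normalized
irreducible character differs from its normalized cluster character by at most
$q^{-m}$ on the whole group, where $m$ is the shortest overlap of two crossing
arcs of the cluster. A second estimate holds for all irreducible characters, on
elements with well separated indices. When the matrices are indexed by a dense
linear order, such as $\Q$, the error disappears. For these infinite groups we
classify the indecomposable characters, the closures of the coadjoint orbits
and the ideals of the group algebra, and we prove Kirillov's correspondence and
character formula. Every indecomposable character is a product of explicit
primary characters.

\section*{Introduction}

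The orbit method \cite{Kirillov62} suggests three problems about the group
$U(n,\F_q)$ of upper triangular unipotent matrices: to classify its
irreducible characters, to classify its coadjoint orbits, and to relate the two
by a character formula. For large $n$ none has the answer one would hope for.
The conjugacy classes contain wild matrix problems \cite{Gudivok}. The formula
conjectured by Kirillov \cite{Kirillov95} fails for $U(13,\F_2)$ \cite{IK}, and
for every $q$ once $n$ is large \cite{Marberg}.

Andr\'e \cite{Andre95} and Yan \cite{Yan} found a theory that does have
complete answers. It replaces coadjoint orbits by larger {\it clusters} and
irreducible characters by {\it cluster characters}. Both are indexed by rook
placements, and the character table is given by a closed formula. We ask how
much is lost in this replacement, and show that in the limit nothing is.

Two observations drive the proofs. The first is that an endomorphism of a
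cluster module has few non-zero entries in the Fourier basis. It gives
Theorem~\ref{long}: if $\chi$ is an irreducible constituent of a cluster
character with normalization $\phi_\Psi$, then
\[
\left|\frac{\chi(g)}{\chi(1)}-\phi_\Psi(g)\right|\le q^{-m}
\qquad\text{for all } g,
\]
where $m$ is the shortest overlap of a crossing in the rook placement. There is
no dependence on $n$ or on the number of rooks. The same bound holds for
Kirillov's orbit sums, so his formula holds for these clusters up to $2q^{-m}$.

The second observation is that unused indices between $i$ and $j$ allow a row
operation from $j$ to $i$ to be imitated by a conjugation, with an error that
positivity controls. This gives Theorem~\ref{sparse}, an estimate with no
hypothesis on the character. It also shows that over a dense linear order
$\Lambda$ every positive definite class function on the finitary unitriangular
group $U(\Lambda)$ is constant on clusters.

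For these groups we then solve all three problems. Theorem~\ref{thoma} lists
the indecomposable characters. They are products of primary characters, indexed
by rook placements in which rows and columns may be cuts of $\Lambda$.
Theorem~\ref{orbit} puts them in bijection with the closures of the coadjoint
orbits and proves the character formula. Theorem~\ref{ideals} determines all
ideals of the group algebra and identifies the primitive spectrum with the
space of orbit closures. The Appendix shows that density is necessary, except
at the two ends of $\Lambda$. We do not classify the irreducible characters of
the finite groups: our estimates say nothing when the cluster has short
crossings and the element has crowded indices.

We close with the earlier work. The groups $U(\Lambda)$ are due to McLain
\cite{McLain}, and analogues of the cluster modules for them were studied by
Szechtman, Herman and Izadi \cite{SHI}. Andr\'e, Gomes and Lochon \cite{AGL}
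described the indecomposable supercharacters for $\Lambda=\mathbb N$. Andr\'e
and Lochon \cite{AL} related the supercharacters of discrete algebra groups to
ergodic measures for the double action. These papers assume constancy on
clusters, whereas here it is proved. Our classification is modelled on those of
Thoma \cite{Thoma} for $S_\infty$ and Skudlarek \cite{Skudlarek} for
$GL_\infty(\F_q)$, and it uses the ergodic method of Vershik and Kerov
\cite{VK}. The use of orbit closures for discrete nilpotent groups goes back to
Howe \cite{Howe}. For the decomposition of cluster modules see also
\cite{DI}.

\section{Basic notations}\label{notation}

Fix a non-trivial character $\theta$ of the additive group of $\F_q$. Let
$\Lambda$ be a finite or countable linearly ordered set. A {\it position} is a
pair $(k,l)$ of indices with $k<l$. Let $\u(\Lambda)$ be the algebra of
matrices over $\F_q$ with finitely many non-zero entries, all at positions, and
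put $U(\Lambda)=1+\u(\Lambda)$. The matrix units are $e_{kl}$, the dual
functionals are $\e_{kl}$, and the standard column vectors are $e_k$.

The dual space $\u^*(\Lambda)$ consists of all arrays
$\lambda_{kl}=\lambda(e_{kl})$. It is compact and metrizable in the product
topology. For a finite subset $I$ of $\Lambda$ we regard $U(I)$ as a subgroup
of $U(\Lambda)$ and write $\lambda|_I$ for the restriction to $\u(I)$.

Following \cite{Yan}, put $(g*\lambda)(X)=\lambda(Xg)$ and
$(\lambda*g)(X)=\lambda(gX)$. The {\it coadjoint orbit} $\Omega(\lambda)$
consists of the $g*\lambda*g^{-1}$, and the {\it cluster} $\Psi(\lambda)$
consists of the $g*\lambda*h$. The {\it conjugacy cluster} of $1+X$ consists of
the $1+gXh$. A function constant on conjugacy clusters is a {\it cluster
function}. Each conjugacy cluster contains exactly one $1+X$ with $X$ an
{\it adjoint template}, that is, with at most one non-zero entry in each row
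and column.

\begin{definition}
A {\it trace} on a group is a positive definite class function with value $1$
at the identity. The extreme points of the convex set of traces are the
{\it indecomposable characters}.
\end{definition}

On a finite group the traces are the convex combinations of the functions
$\chi/\chi(1)$ with $\chi$ irreducible. For finite $\Lambda$ we use the
following facts from \cite[Sections 2 and 3]{Yan}.

\begin{itemize}
\item[(Y1)] The functions $v(\mu):1+X\mapsto\theta(\mu(X))$ are an orthonormal
basis of the functions on $U(\Lambda)$. The regular action is
$g*v(\mu)=v(\mu)(g)\,v(g*\mu)$. For a left orbit $L$ in a cluster $\Psi$, the
span $V(L)$ of the $v(\mu)$ with $\mu\in L$ is a module. Its character divided
by its degree is
\begin{equation}\label{yan}
\phi_\Psi(g)=\frac1{|L|}\sum_{\mu\in L,\ g*\mu=\mu}v(\mu)(g)
=\frac1{|\Psi|}\sum_{\mu\in\Psi}v(\mu)(g).
\end{equation}
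\item[(Y2)] The $\phi_\Psi$ are an orthogonal basis of the cluster functions.
Each irreducible character occurs in exactly one $\phi_\Psi$; we say it
{\it belongs} to $\Psi$. The $v(\mu)$ with $\mu\in\Psi$ span the matrix
coefficients of the irreducible representations belonging to $\Psi$.
\item[(Y3)] Each cluster contains a unique {\it coadjoint template} $\tau$,
with at most one non-zero entry in each row and column. The left orbit of
$\tau$ is obtained by filling arbitrarily the positions to the left of its
non-zero entries.
\end{itemize}

For a coadjoint orbit $\Omega$ of a finite $U(\Lambda)$, the {\it orbit sum} is
$\kappa_\Omega=|\Omega|^{-1}\sum_{\mu\in\Omega}v(\mu)$. Kirillov's conjecture
was that the orbit sums are the normalized irreducible characters.

\begin{definition}
A function is {\it attached} to $\Psi$ if it is $\chi/\chi(1)$ for an
irreducible $\chi$ belonging to $\Psi$, or $\kappa_\Omega$ for an orbit
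$\Omega\subset\Psi$.
\end{definition}

\section{Clusters with long crossings}\label{sec-long}

In this section $\Lambda=\{1,\dots,n\}$. Let $\tau$ be the template of a
cluster $\Psi$, and let $L$ be its left orbit.

\begin{definition}
Two positions $(a',b')$ and $(a,b)$ in the support of $\tau$ {\it cross} if
$a'<a<b'<b$. Their {\it overlap} is $b'-a-1$.
\end{definition}

\begin{theorem}\label{long}
Suppose every crossing of $\tau$ has overlap at least $m$. If $\phi$ is
attached to $\Psi$, then $|\phi(g)-\phi_\Psi(g)|\le q^{-m}$ for every
$g\in U(n,\F_q)$.
\end{theorem}

For a linear map $T$ of $V(L)$ write $Tv(\nu)=\sum_\mu T_{\mu\nu}v(\mu)$. We
will use the formula
\begin{equation}\label{rows}
(g*\mu-\mu)_{al}=\sum_{l'>l}X_{ll'}\,\mu_{al'}\qquad(g=1+X,\ a<l).
\end{equation}

\begin{lemma}\label{entries}
If $\phi$ is attached to $\Psi$, there is a module endomorphism $T$ of $V(L)$
with $\phi(g)=\tr(Tg)$, $T_{\mu\mu}=1/|L|$ and $|T_{\mu\nu}|\le1/|L|$.
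\end{lemma}

\begin{proof}
The action is monomial and transitive on the basis, so a module endomorphism of
trace $1$ has all diagonal entries equal to $1/|L|$.

If $\phi=\chi/\chi(1)$, let $\chi(1)T$ be the orthogonal projection onto a
submodule affording $\chi$. Then $T$ is positive semidefinite, and its diagonal
bounds its other entries.

If $\phi=\kappa_\Omega$, choose $\lambda\in\Omega\cap L$. This is possible
because $g*\tau*h$ is conjugate to $hg*\tau$. Let $E$ send every basis vector
to $v(\lambda)$, so that $\tr(Eg)=v(\lambda)(g)$. Let $T$ be the average of
$uEu^{-1}$ over the group. Then $\tr(Tg)=\kappa_\Omega(g)$. The matrix of
$uEu^{-1}$ has a single non-zero row, indexed by $u*\lambda$, with entries of
modulus $1$. Hence $|T_{\mu\nu}|\le1/|L|$.
\end{proof}

\begin{lemma}\label{vanish}
Let $T$ be a module endomorphism of $V(L)$ with $T_{\mu\nu}\ne0$. Then for each
$a$, row $a$ of $\nu-\mu$ is a linear combination of the rows $a'<a$ of $\mu$,
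restricted to the columns $l>a$.
\end{lemma}

\begin{proof}
Let $a$ be the first row where this fails. By minimality, the earlier rows of
$\nu$, restricted to the columns $l>a$, lie in the span of those of $\mu$. So
there is a vector $(y_l)_{l>a}$, orthogonal to the earlier rows of both, with
$\theta(\sum_l y_l(\nu_{al}-\mu_{al}))\ne1$. By \eqref{rows} the element
$g=1+\sum_l y_le_{al}$ fixes $\mu$ and $\nu$. It has different eigenvalues on
$v(\mu)$ and $v(\nu)$. Since $g$ is unitary and commutes with $T$, we get
$T_{\mu\nu}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
With $T$ as in Lemma~\ref{entries},
\[
\phi(g)=\sum_{\mu\in L}v(\mu)(g)\,T_{\mu,\,g*\mu}.
\]
By \eqref{yan} the fixed points of $g$ contribute $\phi_\Psi(g)$. Call $\mu$
{\it bad} if $g*\mu\ne\mu$ and $T_{\mu,g*\mu}\ne0$. It suffices to show that a
uniformly random $\mu\in L$ is bad with probability at most $q^{-m}$.

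By (Y3) the rows of $\mu$ are independent. Let $y_a$ be row $a$ of $g*\mu-\mu$.
By \eqref{rows} it depends only on row $a$ of $\mu$. Condition on the rows
$\ge a$, in such a way that $a$ is the last index with $y_a\ne0$. The earlier
rows keep their distribution. Row $a$ of $\tau$ has a non-zero entry, say at
$(a,b)$, and $y_a$ vanishes in the columns $\ge b$.

If $\mu$ is bad, Lemma~\ref{vanish} expresses $y_a$ through the earlier rows,
restricted to the columns $>a$. The non-zero restricted rows come from
positions $(a',b')$ of $\tau$ with $a'<a<b'$, and they end in the distinct
columns $b'$. So only those with $b'<b$ can occur. These cross $(a,b)$, whence
$b'>a+m$.

The coefficients of the combination are therefore determined by the entries in
the columns $>a+m$, and they are not all zero. The entries of the same rows in
the columns $a+1,\dots,a+m$ are uniform and independent of all the others. The
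combination agrees with $y_a$ in these columns with probability $q^{-m}$.
\end{proof}

\begin{remark}
The bound is attained. Take $n=m+4$, $\tau=\e_{1,n-1}+\e_{2,n}$ and
$g=1+e_{12}+e_{n-1,n}$. Then $g$ fixes no element of $L$, so $\phi_\Psi(g)=0$.
On $\Omega(\tau)$ we have
$\mu_{12}+\mu_{n-1,n}=-\sum_{k=3}^{n-2}\mu_{1k}\mu_{kn}$, and the $2m$
coordinates on the right are independent and uniform. Thus
$\kappa_{\Omega(\tau)}(g)=q^{-m}$.
\end{remark}

\section{Elements with separated indices}\label{sec-sparse}

We now drop the hypothesis on the cluster and place one on the element.

\begin{notation}
Let $K\subset\Lambda$ be a set of $m\ge1$ indices. Let $j$ be an index above
$K$, and let $w$ be a column vector with finite support below $K$. For
$t\in\F_q$ and $\alpha,\beta\in\F_q^K$ put
\[
g_t=1+t\,we_j^T,\qquad a=\alpha e_j^T,\qquad b=w\beta^T .
\]
\end{notation}

\begin{lemma}\label{conj}
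Suppose the rows and columns of $X\in\u(\Lambda)$ indexed by $K$ are zero. Put
$h=(1+b)(1+a)$ and $t=\beta^T\alpha$. Then
\[
h\,(g_{-t}X)\,h^{-1}=X+aX-Xb .
\]
\end{lemma}

\begin{proof}
Put $Y=g_{-t}X$. Then $Ya=0$ and $bY=0$, while $ba=t\,we_j^T$. So
\[
hYh^{-1}=(1+a+ba)Y(1-b)=(1+a)g_tY(1-b)=(1+a)X(1-b).
\]
Finally $aMb=0$ for every upper triangular $M$, because $e_j^TMw=0$.
\end{proof}

\begin{lemma}\label{step}
Let $\Phi$ be a function on $\u(\Lambda)$ of one of the forms
\[
\Phi(X)=\phi(1+X),\qquad \Phi(X)=\int\theta(\lambda(X))\,d\pi(\lambda),
\]
where $\phi$ is a trace and $\pi$ is a probability measure invariant under the
coadjoint action. For $X$ as in Lemma~\ref{conj} and every $t$,
\[
|\Phi(g_tX)-\Phi(X)|\le 2q^{1-m}.
\]
\end{lemma}

\begin{proof}
Consider the first form, and put $f(t)=\Phi(g_tX)$. Define
\[
A_\alpha=1+aX(1+X)^{-1},\qquad W_\beta=1+X-Xb .
\]
Since $aMb=0$ for upper triangular $M$, we have
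$A_\alpha W_\beta=1+X+aX-Xb$. By Lemma~\ref{conj},
\begin{equation}\label{kernel}
\phi(A_\alpha W_\beta)=f(-\beta^T\alpha).
\end{equation}
The row vector $e_j^TX(1+X)^{-1}$ is supported above $j$, so
$A_\alpha A_{\alpha'}=A_{\alpha+\alpha'}$. Hence the elements
\[
\Pi_\gamma=q^{-m}\sum_\alpha\theta(\gamma^T\alpha)A_\alpha
\qquad(\gamma\in\F_q^K)
\]
of the group algebra are orthogonal self-adjoint idempotents with sum $1$. The
numbers $p_\gamma=\phi(\Pi_\gamma)$ are non-negative and add up to $1$. All the
elements involved lie in a finite subgroup, where $\phi$ is a convex
combination of normalized traces of unitary representations. Therefore
$|\phi(\Pi_\gamma W_\beta)|\le p_\gamma$.

Put $\hat f(s)=q^{-1}\sum_t\theta(-st)f(t)$. For $\beta\ne0$, equation
\eqref{kernel} gives $\phi(\Pi_{s\beta}W_\beta)=\hat f(s)$. So
\[
\sum_{s\ne0}|\hat f(s)|\le\sum_{s\ne0}p_{s\beta}.
\]
There are at least $q^{m-1}$ lines in $\F_q^K$, so we can choose $\beta$ to
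make the right side at most $q^{1-m}$. The bound follows from
$f(t)-f(0)=\sum_{s\ne0}\hat f(s)(\theta(st)-1)$.

A function of the second form is conjugation invariant, and it is a trace on
the additive group of $\u(\Lambda)$. The same argument applies in that group,
with $A_\alpha=aX$ and $W_\beta=X-Xb$.
\end{proof}

\begin{definition}
A subset of $\{1,\dots,n\}$ is {\it $m$-separated} if at least $m$ integers lie
strictly between any two of its elements.
\end{definition}

\begin{theorem}\label{sparse}
Let $I$ be $m$-separated, with $m\ge1$, and let $X\in\u(I)$ be an adjoint
template of rank $r$. Let $g$ lie in the conjugacy cluster of $1+X$ in
$U(n,\F_q)$. For every cluster $\Psi$ and every $\phi$ attached to $\Psi$,
\[
|\phi(g)-\phi_\Psi(g)|\le 4r\,q^{1-m}.
\]
\end{theorem}

\begin{proof}
The element $g$ is conjugate to $1+hX$ for some $h\in U(n,\F_q)$. Let
$h_I\in U(I)$ be the submatrix of $h$ on $I$. Then $hX=(1+N)h_IX$, where $N$ is
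strictly upper triangular, with rows outside $I$ and columns in $I$. Since
$h_IXN=0$, the matrix $hX$ is conjugate to $h_IX$.

Write $h_I$ as the product of the factors $1+w_je_j^T$, $j\in I$, with larger
$j$ to the left, where $w_j$ is column $j$ of $h_I-1$. Apply them to $X$ one at
a time. When the factor with index $j$ is applied, row $j$ is still that of
$X$. So at most $r$ factors have any effect. Lemma~\ref{step} applies to each
of them, with $K$ the $m$ integers just below $j$. Hence
$|\phi(g)-\phi(1+X)|\le2rq^{1-m}$ on the whole conjugacy cluster.

It remains to see that the mean of $\phi$ over this conjugacy cluster is the
value of $\phi_\Psi$ there. Taking such means is the orthogonal projection onto
the cluster functions. By (Y1) and (Y2), $\phi$ is orthogonal to $\phi_{\Psi'}$
for $\Psi'\ne\Psi$, so its projection is a multiple of $\phi_\Psi$. Evaluation
at $1$ shows that it equals $\phi_\Psi$.
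\end{proof}

\section{Traces on a dense order}\label{sec-dense}

From now on $\Lambda$ is countably infinite and {\it dense}: between any two
indices there is a third. We write $U$, $\u$ and $\u^*$ for $U(\Lambda)$,
$\u(\Lambda)$ and $\u^*(\Lambda)$. An {\it invariant measure} is a Borel
probability measure on $\u^*$ invariant under the coadjoint action.

\begin{theorem}\label{rigid}
Every trace on $U$ is a cluster function, and every invariant measure is
invariant under the left and right actions. The formula
\begin{equation}\label{fourier}
\phi(1+X)=\int\theta(\lambda(X))\,d\pi(\lambda)
\end{equation}
is an affine bijection between traces $\phi$ and invariant measures $\pi$.
\end{theorem}

\begin{proof}
Let $\Phi$ be as in Lemma~\ref{step}, let $X\in\u$, and let $i<j$. Infinitely
many indices between $i$ and $j$ are not used by $X$. So the lemma applies with
$w=e_i$ and arbitrarily large $m$, and $\Phi((1+te_{ij})X)=\Phi(X)$. The
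elements $1+te_{ij}$ generate $U$, and $\Phi$ is conjugation invariant. Thus
$\Phi(gXh)=\Phi(X)$. This proves the first sentence.

Let $I$ be finite. By (Y2), the cluster functions on $U(I)$ that are traces are
the convex combinations of the $\phi_\Psi$. By \eqref{yan} these are the
Fourier transforms of the probability measures on $\u^*(I)$ that are constant
on clusters. Restriction of traces corresponds to projection of measures, so
Kolmogorov's extension theorem gives the bijection.
\end{proof}

\section{Classification of the indecomposable characters}\label{sec-class}

Section~\ref{sec-templates} constructs a family of traces from rook placements.
Section~\ref{sec-limit} shows that every functional determines one of them, and
Section~\ref{sec-thoma} shows that they are the indecomposable characters.

\subsection{Templates and primary characters}\label{sec-templates}

\begin{definition}
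A {\it rook} is a triple $\rho=(S,T,c)$, where $S\subset\Lambda$ is closed
upwards, $T\subset\Lambda$ is closed downwards, $|S\cap T|\ge2$ and
$c\in\F_q^\times$. We require $c=1$ unless both $\min S$ and $\max T$ exist.

A {\it template} is a finite or countable family of rooks, with repetitions
allowed, such that each index is $\min S$ for at most one of them and $\max T$
for at most one of them.
\end{definition}

The rook $\rho$ {\it covers} the position $(k,l)$ if $k\in S$ and $l\in T$. In
that case we say that
\begin{itemize}
\item it {\it sits at} $(k,l)$ if $k=\min S$ and $l=\max T$;
\item it {\it blocks} $(k,l)$ {\it along the row} if only the first equality
holds, and {\it along the column} if only the second holds;
\item it covers $(k,l)$ {\it strictly} if neither holds.
\end{itemize}

Let $x$ be a random vector supported on $S$, with independent uniform
coordinates, except that $x_{\min S}=1$ if $\min S$ exists. Let $y$ be an
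independent vector of the same kind on $T$, with $y_{\max T}=1$ if $\max T$
exists. Let $\pi_\rho$ be the law of the array $\lambda_{kl}=c\,x_ky_l$. The
maps $x^T\mapsto x^Tg$ and $y\mapsto gy$ preserve the laws of $x$ and $y$, so
$\pi_\rho$ is an invariant measure. Its trace $\phi_\rho$ is a {\it primary
character}. If neither $\min S$ nor $\max T$ exists, then
\[
\phi_\rho(1+X)=q^{-\rank X_{S\times T}},
\]
where $X_{S\times T}$ is the submatrix with rows in $S$ and columns in $T$.

\begin{notation}
For a template $\tau$ put $\phi_\tau=\prod_{\rho\in\tau}\phi_\rho$. Let
$n_{kl}(\tau)\le\infty$ be the number of rooks covering $(k,l)$ strictly. Let
$c_{kl}(\tau)$ be the label of the rook sitting at $(k,l)$, or $0$ if there is
none. We put $q^{-\infty}=0$.
\end{notation}

Distinct coordinates of $x$ and $y$ are independent. It follows that, for an
adjoint template $X$,
\begin{equation}\label{mult}
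\phi_\tau(1+X)=\prod_{(k,l)}\phi_\tau(1+X_{kl}e_{kl}),
\end{equation}
and that, for $t\ne0$,
\begin{equation}\label{root}
\phi_\tau(1+te_{kl})=
\begin{cases}
0,&\text{if a rook of $\tau$ blocks $(k,l)$;}\\
q^{-n_{kl}(\tau)}\,\theta(c_{kl}(\tau)\,t),&\text{otherwise.}
\end{cases}
\end{equation}
In particular the product defining $\phi_\tau$ converges pointwise, and it is a
trace.

The same definitions make sense on a finite ordered set, where templates are
the coadjoint templates of (Y3). There \eqref{mult} and \eqref{root} are the
closed formula for $\phi_{\Psi(\tau)}$, due to Andr\'e \cite{Andre01} and to
Arias-Castro, Diaconis and Stanley \cite{ADS}; see \cite[Section 9.1]{Yan}.
Consequently the uniform measure on $\Psi(\tau)$ is the convolution of the
$\pi_\rho$ with $\rho\in\tau$.

\begin{lemma}\label{limits}
Fix a position $(k,l)$. If there are indices below $k$, choose
$k_1<k_2<\cdots$ cofinal among them. If there are indices above $l$, choose
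$l_1>l_2>\cdots$ coinitial among them. Let $\tau$ be a template and
$n=n_{kl}(\tau)$.
\begin{itemize}
\item[\rm(1)] If both sequences exist, then
$\phi_\tau(1+e_{k_sl_s})\to q^{-n}$. Otherwise $n=0$.
\item[\rm(2)] If $n<\infty$ and $(l_s)$ exists, then for large $s$ the value
$\phi_\tau(1+e_{kl_s})$ is $0$ if $(k,l)$ is blocked along the row, and
$q^{-n}$ if not. The same holds for columns, with $\phi_\tau(1+e_{k_sl})$.
\end{itemize}
\end{lemma}

\begin{proof}
A rook covering $(k_s,l_s)$ covers $(k,l)$ strictly. A rook covering $(k,l)$
strictly also covers $(k_s,l_s)$ strictly for large $s$. So (1) follows from
\eqref{root}.

A rook covering $(k,l_s)$ either covers $(k,l)$ strictly or blocks it along the
row. For large $s$, each of these finitely many rooks does the same to
$(k,l_s)$. This gives (2).
\end{proof}

\begin{definition}
A position is {\it saturated} by $\tau$ if infinitely many rooks cover it. A
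rook is {\it visible} if it covers an unsaturated position. The {\it corner} of
$(k,l)$ is the set of positions $(a,b)$ with $a\le k$ and $b\ge l$.
\end{definition}

The functions $1_S(a)1_T(b)$, for the distinct pairs $(S,T)$ covering $(k,l)$,
are linearly independent on the corner of $(k,l)$. So we have the following
uniqueness property.

\begin{itemize}
\item[$(*)$] A finite family of pairs $(S,T)$ covering $(k,l)$ is determined by
the number of its members that cover each position of the corner.
\end{itemize}

\begin{proposition}\label{equal}
Two templates give the same trace if and only if they have the same saturated
positions and the same visible rooks, counted with multiplicity.
\end{proposition}

\begin{proof}
At most two rooks cover a position without covering it strictly. So $(k,l)$ is
saturated exactly when $n_{kl}=\infty$. Sufficiency now follows from
\eqref{mult} and \eqref{root}.

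Conversely, by Lemma~\ref{limits} the trace determines every $n_{kl}$. At an
unsaturated position it also determines the blocking rooks' presence along the
row and along the column. No rook sits at a blocked position, and at an
unblocked one \eqref{root} gives $c_{kl}$. So the trace determines the number
of rooks covering each unsaturated position, and the labels of the visible
rooks. Now apply $(*)$.
\end{proof}

\subsection{The character of a functional}\label{sec-limit}

For $\lambda\in\u^*$ and finite $I$, let $\phi^I_\lambda$ be the normalized
cluster character of $\lambda|_I$ on $U(I)$. Let $M_{kl}$ be the submatrix of
$\lambda$ on the corner of $(k,l)$, and let $M^\circ_{kl}$ be obtained from it
by deleting row $k$ and column $l$.

Suppose $M^\circ_{kl}$ has finite rank $n$. By elementary linear algebra there
is at most one $c$ with $\rank(M_{kl}-c\,\e_{kl})=n$. There is one exactly when
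adjoining row $k$ alone, or column $l$ alone, to $M^\circ_{kl}$ leaves its rank
unchanged. The double action changes $M_{kl}$ by unitriangular row and column
operations that fix $\e_{kl}$. So all the ranks just mentioned are constant on
clusters.

\begin{lemma}\label{philambda}
As $I$ increases to $\Lambda$, the traces $\phi^I_\lambda$ converge pointwise
to a trace $\phi_\lambda$. It satisfies \eqref{mult}, and for $t\ne0$
\begin{equation}\label{rankformula}
\phi_\lambda(1+te_{kl})=q^{-n}\theta(ct)
\quad\text{if}\quad
\rank M^\circ_{kl}=\rank(M_{kl}-c\,\e_{kl})=n<\infty,
\end{equation}
the value being $0$ if there are no such $n$ and $c$. If a trace $\phi$
corresponds to the invariant measure $\pi$, then
\begin{equation}\label{decomp}
\phi=\int\phi_\lambda\,d\pi(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
On a finite set $I$, formula \eqref{rankformula} for a template is
\eqref{root}. By invariance it holds for every functional on $\u(I)$. As $I$
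increases, the finitely many ranks in \eqref{rankformula} increase to their
values for $\lambda$. So the values at $1+te_{kl}$ converge as stated, and by
\eqref{mult} so do all the values.

The projection of $\pi$ to $\u^*(I)$ is constant on clusters, so
$\phi=\int\phi^I_\lambda\,d\pi$ on $U(I)$. Dominated convergence gives
\eqref{decomp}.
\end{proof}

\begin{proposition}\label{template}
For every $\lambda\in\u^*$ there is a template $\tau$ with
$\phi_\lambda=\phi_\tau$.
\end{proposition}

\begin{proof}
Put $r(k,l)=\rank M_{kl}$, and let $\G$ be the set of positions where it is
finite.

Fix $(k,l)\in\G$, and let $W$ be the row space of $M_{kl}$. For $a\le k$ let
$W_a$ be the span of the rows $\le a$. For $b\ge l$ let $W^b$ consist of the
vectors of $W$ that vanish in all the columns $\ge b$. Then
\[
r(a,b)=\dim W_a-\dim(W_a\cap W^b).
\]
The $W_a$ and the $W^b$ form two chains in a finite-dimensional space. So $W$
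has a basis, a subset of which spans each of them. To a basis vector $f$ assign
\[
S=\{a\le k:f\in W_a\}\cup\{a>k\},\qquad
T=\{b\ge l:f\notin W^b\}\cup\{b<l\}.
\]
Exactly $r(a,b)$ of these pairs cover a position $(a,b)$ of the corner. A single
row or column changes a dimension by at most one. Hence no index occurs twice
as $\min S$, or twice as $\max T$.

If $(S,T)$ covers two positions $(k,l)$ and $(k',l')$ of $\G$, it covers
$(\min(k,k'),\max(l,l'))$, which lies in both corners. By $(*)$ its
multiplicity is the same in the two constructions. We thus obtain one countable
family of pairs, in which exactly $r(k,l)$ members cover each $(k,l)\in\G$. Two
members with the same $S$, or the same $T$, cover a common position of $\G$. So
the family satisfies the condition defining a template.

Let $(k,l)\in\G$. The rank of a matrix is the supremum of the ranks of its
finite submatrices. So $\rank M^\circ_{kl}$ is the number of pairs covering
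$(k,l)$ strictly. Likewise, adjoining row $k$ or column $l$ alone raises the
rank exactly when $(k,l)$ is blocked along the row or the column. If $(k,l)$ is
unblocked, the scalar $c$ of \eqref{rankformula} exists, and it is non-zero
exactly when a pair sits at $(k,l)$. Give that pair the label $c$. Then
\eqref{root} and \eqref{rankformula} agree on $\G$.

Finally, for each $(k,l)\notin\G$ add infinitely many copies of the rook
$(\{a>k\},\{b<l\},1)$. By density these sets have no least or greatest element
respectively, so we still have a template $\tau$. The new rooks cover no
position of $\G$.

Let $(k,l)\notin\G$. Then $M^\circ_{kl}$ has infinite rank. Either some
$(a,b)$ with $a<k$ and $b>l$ lies outside $\G$, or $r(a,b)$ is finite but
unbounded on these positions. In both cases $n_{kl}(\tau)=\infty$, so
\eqref{root} and \eqref{rankformula} both give $0$. By \eqref{mult},
$\phi_\tau=\phi_\lambda$.
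\end{proof}

\subsection{The classification}\label{sec-thoma}

\begin{lemma}\label{concentrate}
If $\phi_\tau$ corresponds to the invariant measure $\pi$, then
$\phi_\lambda=\phi_\tau$ for $\pi$-almost every $\lambda$.
\end{lemma}

\begin{proof}
By \eqref{mult} it suffices to compare the values at one element $1+te_{kl}$
with $t\ne0$. By Proposition~\ref{template}, Lemma~\ref{limits} applies to each
$\phi_\lambda$. Write $n=n_{kl}(\tau)$, and let $n(\lambda)$ be the
corresponding number for $\phi_\lambda$.

Suppose both sequences of that lemma exist. Evaluate \eqref{decomp} at
$1+e_{k_sl_s}$ and at $1+e_{k_sl_s}+e_{k_{s+1}l_{s+1}}$, and let $s\to\infty$.
By \eqref{mult} and Lemma~\ref{limits}(1),
\[
\int q^{-n(\lambda)}\,d\pi=q^{-n},\qquad \int q^{-2n(\lambda)}\,d\pi=q^{-2n}.
\]
So $n(\lambda)=n$ almost everywhere. If one of the sequences does not exist,
both numbers are $0$. In either case $|\phi_\lambda(1+te_{kl})|\le q^{-n}$
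almost everywhere.

This settles the case $n=\infty$. It also settles the case where $n<\infty$ and
$\tau$ does not block $(k,l)$. Indeed, the mean $\phi_\tau(1+te_{kl})$ then has
the maximal modulus $q^{-n}$, so the integrand is constant almost everywhere.

Suppose $n<\infty$ and $\tau$ blocks $(k,l)$, say along the row. Evaluate
\eqref{decomp} at $1+e_{kl_s}$ and let $s\to\infty$. By Lemma~\ref{limits}(2)
the left side tends to $0$, while the integrand tends to $0$ or $q^{-n}$. So
for almost every $\lambda$ the position $(k,l)$ is blocked, and
$\phi_\lambda(1+te_{kl})=0$.
\end{proof}

\begin{theorem}\label{thoma}
For a function $\phi$ on $U$ the following are equivalent.
\begin{itemize}
\item[\rm(1)] $\phi$ is an indecomposable character.
\item[\rm(2)] $\phi=\phi_\lambda$ for some $\lambda\in\u^*$.
\item[\rm(3)] $\phi$ is the product $\phi_\tau$ of the primary characters of a
template $\tau$.
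\end{itemize}
The template is unique up to the equivalence of Proposition~\ref{equal}.
\end{theorem}

\begin{proof}
Let $\phi$ be indecomposable, with measure $\pi$. If $B$ is a Borel set with
$0<\pi(B)<1$, then \eqref{decomp} writes $\phi$ as a convex combination of the
means of $\phi_\lambda$ over $B$ and over its complement. Both means must equal
$\phi$. So $\phi_\lambda=\phi$ almost everywhere, and (1) implies (2).
Proposition~\ref{template} shows that (2) implies (3).

Suppose $\phi_\tau=\frac12(\phi'+\phi'')$, with measures $\pi$, $\pi'$ and
$\pi''$. Then $\pi'\le2\pi$. By Lemma~\ref{concentrate} and \eqref{decomp},
$\phi'=\int\phi_\lambda\,d\pi'=\phi_\tau$. So (3) implies (1).
\end{proof}

\section{Coadjoint orbits}\label{sec-orbits}

Let $\pi_\lambda$ be the invariant measure of $\phi_\lambda$. We will show that
its support is the closure of the coadjoint orbit of $\lambda$.

\begin{lemma}\label{closure}
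The closures of $\Omega(\lambda)$ and $\Psi(\lambda)$ are equal.
\end{lemma}

\begin{proof}
It suffices to show that $\lambda*(1+te_{ij})$ lies in the closure of
$\Omega(\lambda)$, for all $\lambda$, $t$ and $i<j$. For then every closed set
stable under the coadjoint action is stable under the double action.

Let $I$ be a finite set containing $i$ and $j$. Choose a set $K$ of $2|I|+1$
indices between $i$ and $j$, outside $I$. The conditions
\[
\sum_{k\in K}\alpha_k\lambda_{kl}=0\quad(l\in I,\ l>j),\qquad
\sum_{k\in K}\lambda_{lk}\beta_k=0\quad(l\in I,\ l<i)
\]
define two subspaces of $\F_q^K$, each of codimension at most $|I|$. They
cannot be orthogonal, so they contain $\alpha$ and $\beta$ with
$\beta^T\alpha=t$.

Take $w=e_i$ in Lemma~\ref{conj}. For $X\in\u(I)$ and $Y=g_tX$ it gives
$hXh^{-1}=Y+aY-Yb$. By the choice of $\alpha$ and $\beta$, we have
$\lambda(aY)=\lambda(Yb)=0$. So $\lambda(hXh^{-1})=\lambda(g_tX)$ for all
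$X\in\u(I)$.
\end{proof}

\begin{lemma}\label{mass}
For each $d$ there is $\epsilon=\epsilon(d,q)>0$ with the following property.
Let $I\subset J$ be finite ordered sets with $|I|=d$, and let $\Psi$ be a
cluster in $\u^*(J)$. The projection to $\u^*(I)$ of the uniform measure on
$\Psi$ gives each point of its support mass at least $\epsilon$.
\end{lemma}

\begin{proof}
The uniform measure on $\Psi$ is a convolution of measures $\pi_\rho$. The
projection of $\pi_\rho$ depends only on $c$, on $S\cap I$ and $T\cap I$, and on
whether $\min S$ and $\max T$ lie in $I$. So it comes from a finite list that
depends only on $d$ and $q$.

A lower bound for non-zero masses passes to convolutions of boundedly many
measures. It therefore suffices to bound the non-zero masses of the convolution
powers $\nu^{*N}$ of one probability measure $\nu$ on a finite abelian group
$A$.

Let $H$ be the subgroup generated by the differences of points of $\supp\nu$.
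The support of $\nu^{*N}$ lies in a coset of $H$, and its size grows strictly
with $N$ until it fills that coset. So it fills the coset for $N\ge|A|$. For
such $N$, each non-zero mass of $\nu^{*N}$ is an average of non-zero masses of
$\nu^{*|A|}$. This gives a bound independent of $N$.
\end{proof}

\begin{definition}
The {\it quasi-orbit} $Q(\lambda)$ is the set of functionals whose coadjoint
orbit has the same closure as $\Omega(\lambda)$.
\end{definition}

\begin{theorem}\label{orbit}
Let $\lambda,\lambda'\in\u^*$.
\begin{itemize}
\item[\rm(1)] The support of $\pi_\lambda$ is the closure of $\Omega(\lambda)$.
\item[\rm(2)] $\phi_\lambda=\phi_{\lambda'}$ if and only if
$Q(\lambda)=Q(\lambda')$. Thus the indecomposable characters of $U$ are in
bijection with the quasi-orbits.
\item[\rm(3)] $\pi_\lambda$ is the only invariant measure concentrated on
$Q(\lambda)$, and
\[
\phi_\lambda(1+X)=\int_{Q(\lambda)}\theta(\mu(X))\,d\pi_\lambda(\mu).
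\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $I$ be finite. The projection of $\pi_\lambda$ to $\u^*(I)$ is the limit,
as $J$ increases, of the projections of the uniform measures on the clusters of
$\lambda|_J$. The supports of these projections increase to the projection of
$\Psi(\lambda)$. By Lemma~\ref{mass} no point loses its mass in the limit. So
$\supp\pi_\lambda$ is the closure of $\Psi(\lambda)$, and Lemma~\ref{closure}
gives (1).

By (1), the character determines the quasi-orbit. Conversely, the ranks in
\eqref{rankformula} are lower semicontinuous and constant on orbits, so they
are constant on quasi-orbits. This proves (2).

By (2) and Lemma~\ref{concentrate}, $\pi_\lambda$ is concentrated on
$Q(\lambda)$. By \eqref{decomp}, any invariant measure concentrated there has
trace $\phi_\lambda$. This proves (3).
\end{proof}

\section{Restriction and ideals}\label{sec-ideals}

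Theorem~\ref{sparse} and Lemma~\ref{mass} together give an exact branching
statement for the finite groups.

\begin{theorem}\label{branch}
For each $d$ there is $m=m(d,q)$ with the following property. Let
$I\subset\{1,\dots,n\}$ be $m$-separated, with $|I|=d$, and let $\chi$ be an
irreducible character of $U(n,\F_q)$ belonging to $\Psi$. The constituents of
$\chi|_{U(I)}$ are exactly the irreducible characters belonging to the clusters
in the projection of $\Psi$ to $\u^*(I)$.
\end{theorem}

\begin{proof}
By \eqref{yan} and Lemma~\ref{mass}, the restriction of $\phi_\Psi$ is a convex
combination of the $\phi_{\Psi'}$, for $\Psi'$ in the projection of $\Psi$,
with all coefficients at least $\epsilon$. Since $\chi$ occurs in $\phi_\Psi$,
its restriction has no other constituents.

Let $\psi$ belong to such a $\Psi'$. A cluster module of $U(I)$ has dimension
at most $|U(I)|$, so
$\langle\phi_\Psi|_{U(I)},\psi\rangle\ge\epsilon/|U(I)|$. By
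Theorem~\ref{sparse}, replacing $\phi_\Psi$ by $\chi/\chi(1)$ changes this
inner product by at most $4dq^{1-m}$. It stays positive for large $m$.
\end{proof}

We return to the dense order $\Lambda$. For an element $f=\sum_Xf_X\,(1+X)$ of
the group algebra $\C U$, put $\hat f(\lambda)=\sum_Xf_X\,\theta(\lambda(X))$.
For $Z\subset\u^*$ let $\I(Z)$ be the set of $f$ such that $\hat f$ vanishes on
$Z$.

\begin{theorem}\label{ideals}
The map $Z\mapsto\I(Z)$ is an order-reversing bijection from the closed subsets
of $\u^*$ stable under the coadjoint action to the two-sided ideals of $\C U$.
\end{theorem}

\begin{proof}
By Lemma~\ref{closure}, such a set $Z$ is stable under the double action. So
its projection $Z_I$ to $\u^*(I)$ is a union of clusters. By (Y2),
$\I(Z)\cap\C U(I)$ is the common kernel of the irreducible representations
belonging to these clusters. Hence $\I(Z)$ is an ideal. The functions $\hat f$
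are all the locally constant functions on $\u^*$, so $\I(Z)$ determines $Z$.

Let $\I$ be any ideal. Let $\Sigma_I$ be the set of irreducible representations
of $U(I)$ that kill $\I\cap\C U(I)$. For $I\subset J$, the quotient of
$\C U(I)$ by its intersection with $\I$ embeds in the corresponding quotient of
$\C U(J)$. Both are semisimple, so $\Sigma_I$ is the set of constituents of the
restrictions of the members of $\Sigma_J$.

By density we can choose $J$ so that $I$ is as separated in $J$ as we wish.
Theorem~\ref{branch} then shows that $\Sigma_I$ consists of all the
representations belonging to the clusters in some union of clusters $Z_I$.

Restriction of cluster characters corresponds to projection of clusters, so
$Z_J$ projects onto $Z_I$ for all $I\subset J$. The inverse limit $Z$ of the
$Z_I$ is closed and stable, its projections are the $Z_I$, and $\I=\I(Z)$.
\end{proof}

\begin{corollary}
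The primitive spectrum of $C^*(U)$ is homeomorphic to the space of
quasi-orbits, with the quotient topology. Each primitive ideal is the kernel of
exactly one indecomposable character.
\end{corollary}

\begin{proof}
Since $U$ is locally finite, the closed ideals of $C^*(U)$ correspond to the
ideals of $\C U$ \cite{Bratteli}. In a separable $C^*$-algebra the primitive
ideals are the prime ones \cite{Dixmier}. By Theorem~\ref{ideals} these
correspond to the non-empty $Z$ that are not the union of two proper closed
stable subsets. By Baire's theorem these are the orbit closures. The bijection
preserves inclusions up to reversal, so it matches the closed sets of the two
spaces.

The kernel $\{f:\phi(f^*f)=0\}$ of a trace $\phi$ with measure $\pi$ is
$\I(\supp\pi)$, as one sees from (Y2) on each $U(I)$. The last assertion now
follows from Theorem~\ref{orbit}.
\end{proof}

\section{Appendix}

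We determine the linear orders for which the method of clusters is exact.

\begin{theorem}
Let $\Lambda$ be any finite or countable linear order. Every trace on
$U(\Lambda)$ is a cluster function if and only if there are no indices
$i<j<k<l$ with $j$ and $k$ adjacent.
\end{theorem}

\begin{proof}
Suppose there are none, and let $g=1+te_{jk}$. If $j$ is the least index, then
$gX=gXg^{-1}$. If $k$ is the greatest, then $gX=X$. Otherwise infinitely many
indices lie between $j$ and $k$, and Lemma~\ref{step} applies. In each case a
trace takes the same value at $1+gX$ and at $1+X$.

Now suppose such indices exist. Let $\mathfrak n$ consist of the matrices $X$
supported on the union of the corners of $(i,j)$ and $(k,l)$, with
$X_{ij}=X_{kl}$. It is a two-sided ideal of $\u(\Lambda)$. Put
$\lambda=\e_{ik}+\e_{jl}$. For $X\in\mathfrak n$ and $Y\in\u(\Lambda)$,
adjacency gives
\[
\lambda(XY)=X_{ij}Y_{jk}=Y_{jk}X_{kl}=\lambda(YX),
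\]
and this is zero if $Y\in\mathfrak n$. So $1+X\mapsto\theta(\lambda(X))$ is a
linear character of the normal subgroup $1+\mathfrak n$, invariant under
conjugation by $U(\Lambda)$. Extended by zero, it is a trace.

For $X=e_{ij}+e_{kl}$, this trace has the value $1$ at $1+X$ and the value
$\theta(t)$ at $1+X(1+te_{jk})$. So it is not a cluster function.
\end{proof}

\end{document}
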